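\documentclass{article}
\usepackage{amsmath,amssymb}

\title{On fusion products for $sl_2$ \\ and an exchange relation for Demazure functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcounter{nst}[section]
\renewcommand{\thenst}{\thesection.\arabic{nst}}
\newenvironment{statement}[1]{\refstepcounter{nst}\par\medskip
\noindent\textbf{#1 \thenst. }\itshape}{\par\medskip}
\newenvironment{Statement}[1]{\par\medskip\noindent\textbf{#1. }\itshape}{\par\medskip}
\newenvironment{proof}{\par\noindent\textbf{Proof. }}{\ \rule{1.4ex}{1.4ex}\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\slc}{sl_2^{\C}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Fin}{\operatorname{Ind}_{\mathit{fin}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\maketitle

\begin{abstract}
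We give a short elementary proof of the theorem of Feigin and Loktev which
builds the fusion product of irreducible $sl_2$--modules from the trivial
module by Demazure functors $\T_\lambda$. One exact sequence yields both a
dimension estimate and the relation
$\T_{\lambda-1}\T_\lambda\cong\T_\lambda\T_{\lambda-1}$. Together they replace
the vanishing theorems and the defining relations used in earlier proofs.
\end{abstract}

\section*{Introduction}

This note is about the following problem. Take irreducible $sl_2$--modules
$\pi_1,\dots,\pi_n$ with highest weights $\lambda_1\le\dots\le\lambda_n$ and
place them at distinct points $z_1,\dots,z_n$ of the line. Their tensor product
is a cyclic module over $\slc=sl_2\otimes\C[t]$, so it is filtered by the degree
in $t$. The associated graded module is the fusion product
$\pi_1*\dots*\pi_n$. One wants to describe it without reference to the points.

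Feigin and Loktev \cite[Theorem 2.5]{FL} gave the answer
$$
\pi_1*\dots*\pi_n\cong\T_{\lambda_n}\cdots\T_{\lambda_1}(1).
$$
Here $1$ is the trivial module and $\T_\lambda$ is a twisted induction from a
subalgebra of codimension one. It is easy to map the right hand side onto the
left hand side. The difficulty lies in the inequality
\begin{equation}
\dim\T_{\lambda_n}\cdots\T_{\lambda_1}(1)\le(\lambda_1+1)\cdots(\lambda_n+1).
\tag{$*$}
\end{equation}
We deduce it from two facts which hold for all modules.

\begin{Statement}{Proposition}
For every finite--dimensional $\slc$--module $M$ and every integer $\lambda$,
$$
\dim\T_\lambda M\le\dim M+\dim\T_{\lambda-1}M,\qquad
\T_{\lambda-1}\T_\lambda M\cong\T_\lambda\T_{\lambda-1}M.
$$
\end{Statement}

The first fact lowers the largest weight by one. The second puts the weights
back in order, and $(*)$ follows by induction. The proofs use only the
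Poincar\'e--Birkhoff--Witt theorem and the finite--dimensional representation
theory of $sl_2$.

Let us compare this with earlier work. In \cite{FL} the dimension is found as an
Euler characteristic. This requires the vanishing of a derived functor, which
is reduced there to an injectivity property of the powers of $f\otimes t$; the
inductive check of that property is not written out. Naoi \cite{N} extends the
theorem to types $ADE$ by means of the Demazure character formula and Demazure
flags. Dumanski \cite{Du} computes more general fusion products using
cohomology vanishing on Bott--Samelson varieties; for the geometry in the
$sl_2$--case see \cite{FF2}. Independence of the points was also proved by
B.~Feigin and E.~Feigin \cite{FF1} and by Chari and Venkatesh \cite{CV}. They
find defining relations and bound the dimension of the module so defined,
through symmetric polynomials with divisibility conditions and through
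identities in the enveloping algebra respectively. Our proof needs no derived
functors, character formulas or defining relations.

Several of its ideas are borrowed. The surjection is that of \cite{FL}, and the
induction which lowers the largest weight is that of \cite{FF1}. The induction
functor is Joseph's \cite{J}, and it is combined with diagram automorphisms as
in \cite{N}. The use of the weight $-1$ recalls Demazure's proof of Bott's
theorem \cite{De}. The exchange relation has known counterparts: the
$q$--commutation of consecutive raising operators of Di~Francesco and Kedem
\cite{DK}, and the commutation under convolution of consecutive line bundles on
a minuscule Schubert variety, due to Cautis and Williams \cite{CW}. What we add
is a direct proof of this relation for the functors $\T_\lambda$, and the
observation that it settles $(*)$.

In the first section we recall the definitions and obtain an exact sequence for
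the induction functor. In the second we prove the proposition above and the
theorem. The third section derives the recurrence for characters.

\section{Fusion product and induction}

\subsection{The filtration}\label{filt}

Let $e,h,f$ be the usual basis of $sl_2$, and write $x_i=x\otimes t^i$ for
$i\ge0$. We give $f_i$, $h_i$, $e_i$ the bidegrees $(1,i)$, $(0,i)$, $(-1,i)$.
By weight we mean an eigenvalue of $h_0$. For an $sl_2$--module $\pi$ and
$z\in\C$, let $\pi(z)$ be the $\slc$--module on which $x_i$ acts as $z^ix$.

Let $\pi_1,\dots,\pi_n$ be finite--dimensional irreducible $sl_2$--modules with
highest vectors $v_1,\dots,v_n$ of weights $\lambda_1,\dots,\lambda_n$. For
pairwise distinct $z_1,\dots,z_n$ put
$$
\Pi=\pi_1(z_1)\otimes\dots\otimes\pi_n(z_n),\qquad
v=v_1\otimes\dots\otimes v_n .
$$
By Lagrange interpolation, the action of $f$ on any single factor is a linear
combination of the operators $f_i$. Hence $v$ generates $\Pi$. Put
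$F^d\Pi=U^{\le d}(\slc)\,v$, where $d$ refers to the degree in $t$.

\begin{statement}{Definition}
The {\rm fusion product} $(\pi_1*\dots*\pi_n)(z_1,\dots,z_n)$ of {\rm\cite{FL}}
is the $\slc$--module $V=\bigoplus_dF^d\Pi/F^{d-1}\Pi$. Its cyclic vector is the
class of $v$.
\end{statement}

Thus $\dim V=\prod(\lambda_i+1)$, and $V=1$ for $n=0$. Let $\Pi_r\subset\Pi$ be
the subspace of weight $\sum\lambda_i-2r$. All $e_i$ and $h_i$ act on $v$ by
scalars, so $F^d\Pi_r=F^d\Pi\cap\Pi_r$ is spanned by the vectors
\begin{equation}\label{mon}
f_{i_1}\cdots f_{i_r}v,\qquad i_1+\dots+i_r\le d .
\end{equation}
The spaces $V_{r,d}=F^d\Pi_r/F^{d-1}\Pi_r$ make $V$ a bigraded module.

The substitution $t\mapsto t+c$ changes each $x_i$ by terms of lower degree.
Therefore a common translation of the points changes neither the filtration nor
the module $V$.

\subsection{Finite--dimensional induction}

Let $\gu\subset\slc$ be the subalgebra spanned by all $e_i$, $h_i$, $f_i$
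except $f_0$. Let $\chi_\lambda$ be its character which equals $\lambda$ on
$h_0$ and vanishes on the other basis vectors.

In this subsection $S$ is a finite--dimensional $\gu$--module on which $h_0$ is
diagonalizable with integer eigenvalues. The induced module is
$$
\Ind(S)=U(\slc)\otimes_{U(\gu)}S=\bigoplus_{k\ge0}f_0^{(k)}S,\qquad
f_0^{(k)}=f_0^k/k! .
$$
By definition, $\Fin(S)$ is its quotient by the intersection of all submodules
of finite codimension.

\begin{statement}{Proposition}\label{coker}
The module $\Fin(S)$ is finite--dimensional, and for all large $N$ it equals
$\Ind(S)/e_0^N\Ind(S)$.
\end{statement}

\begin{proof}
Put $P=\Ind(S)$ and $J=\bigcap_Ne_0^NP$. Since $(\operatorname{ad}e_0)^3=0$, we
have $xe_0^{N+2}\in e_0^NU(\slc)$ for $x\in\slc$, so $J$ is a submodule. Since
$e_0$ is nilpotent on finite--dimensional modules, $J$ lies in every submodule
of finite codimension. It remains to see that $J$ has finite codimension, for
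then the chain $e_0^NP$ stabilizes at $J$.

Let all weights of $S$ be at most $m$, and fix $\nu<-m$. The weight space
$P_\nu$ is spanned by the vectors $f_0^{(k)}s$, where $s\in S$ has weight
$\mu=\nu+2k$. We have
$$
e_0f_0^{(k+1)}s=(\mu-k)f_0^{(k)}s+f_0^{(k+1)}e_0s,\qquad
\mu-k=(\mu+\nu)/2\ne0 .
$$
Descending induction on $\mu$ gives $P_\nu=e_0P_{\nu-2}$. Iterating, we get
$P_\nu\subset J$. The sum of the remaining weight spaces of $P$ is
finite--dimensional.
\end{proof}

It follows that for each finite--dimensional $\slc$--module $M$
\begin{equation}\label{adj}
\Hom_{\slc}(\Fin(S),M)=\Hom_{\gu}(S,M).
\end{equation}
In particular $\Fin$ is a left adjoint functor, so it is right exact.

\begin{statement}{Proposition}\label{zero}
If $M$ is a finite--dimensional $\slc$--module, then
$\Fin(M\otimes\chi_{-1})=0$.
\end{statement}

\begin{proof}
The module $Q=\Fin(M\otimes\chi_{-1})$ is generated by the image of the
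canonical linear map $\phi:M\to Q$. As a vector of the finite--dimensional
$sl_2$--module $\Hom_\C(M,Q)$, this map is killed by $e_0$ and has weight $-1$.
Hence $\phi=0$.
\end{proof}

The next sequence is the algebraic form of a familiar operation: it is dual to
restricting the sections of a vector bundle on the projective line to one point.

\begin{statement}{Proposition}\label{seq}
There is an exact sequence of $\gu$--modules
$$
S\to\Fin(S)\to\Fin(S\otimes\chi_{-1})\otimes\chi_{-1}\to0 .
$$
\end{statement}

\begin{proof}
Take the module $\C^2(0)$ with highest vector $u_+$, and put $u_-=fu_+$. The
line $\C u_+$ is a $\gu$--submodule isomorphic to $\chi_1$, and the quotient is
$\chi_{-1}$. So $s\mapsto s\otimes u_+$ is a $\gu$--map from $S$ to
$\Ind(S\otimes\chi_{-1})\otimes\C^2(0)$. It extends to an $\slc$--map on
$\Ind(S)$, namely
$$
f_0^{(k)}s\mapsto f_0^{(k)}s\otimes u_++f_0^{(k-1)}s\otimes u_-,\qquad
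f_0^{(-1)}=0 .
$$
Reducing modulo $u_+$ we obtain the $\gu$--map
$f_0^{(k)}s\mapsto f_0^{(k-1)}s$, and with it an exact sequence
$$
0\to S\to\Ind(S)\to\Ind(S\otimes\chi_{-1})\otimes\chi_{-1}\to0 .
$$
Now replace each term by the cokernel of $e_0^N$, with $N$ large. This operation
is right exact and does not change $S$. Proposition~\ref{coker} identifies the
other two terms.
\end{proof}

\section{The Feigin--Loktev theorem}

\subsection{The exchange relation}\label{exch}

Define a Lie algebra homomorphism $\theta:\gu\to\slc$ by $e_i\mapsto e_{i+1}$,
$h_i\mapsto h_i$, $f_i\mapsto f_{i-1}$.

\begin{statement}{Definition}
For an integer $\lambda$ and a finite--dimensional $\slc$--module $M$ put, as
in {\rm\cite{FL}},
$$
\T_\lambda M=\Fin(\theta^*M\otimes\chi_\lambda).
$$
\end{statement}

Suppose that $M=\C[f_0,f_1,\dots]\,w$ is bigraded, with $w$ of bidegree
$(0,0)$. Then $\T_\lambda M$ is of the same kind. Its cyclic vector is the image
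of $w$. To get its bigrading, place $M_{r,d}$ in bidegree $(r,r+d)$ and note
that the image of $e_0^N$ in the induced module is homogeneous. An isomorphism
between two modules of this kind preserves the top weight spaces $\C w$, and so
preserves the bigradings. Hence we need not keep track of gradings or cyclic
vectors when we construct isomorphisms.

\begin{statement}{Proposition}\label{key}
For every finite--dimensional $\slc$--module $M$ and every integer $\lambda$,

\smallskip
{\rm(i)} $\dim\T_\lambda M\le\dim M+\dim\T_{\lambda-1}M$;

\smallskip
{\rm(ii)} $\T_{\lambda-1}\T_\lambda M\cong\T_\lambda\T_{\lambda-1}M$.
\end{statement}

\begin{proof}
Let $\omega$ be the automorphism $e_i\leftrightarrow f_i$, $h_i\mapsto-h_i$ of
$\slc$. It is the conjugation by
$\sqrt{-1}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in SL_2$.
The action of $sl_2$ on $M$ integrates to $SL_2$, so $\omega^*M\cong M$. The
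composition $\sigma=\omega\theta$ is given by
$$
e_i\leftrightarrow f_{i+1},\qquad h_i\mapsto-h_i .
$$
Thus $\sigma$ is an involution of $\gu$, and $\sigma^*\chi_\mu=\chi_{-\mu}$.
Since $\sigma^*M\cong\theta^*M$ for every $M$, we may use $\sigma$ instead of
$\theta$ in the definition of all the functors $\T_\mu$.

Proposition~\ref{seq} now gives an exact sequence of $\gu$--modules
\begin{equation}\label{basic}
\sigma^*M\otimes\chi_\lambda\to\T_\lambda M\to
(\T_{\lambda-1}M)\otimes\chi_{-1}\to0 ,
\end{equation}
which proves (i). Pull it back by $\sigma$ and tensor the result with
$\chi_{\lambda-1}$. As $\sigma^2=1$, we get the exact sequence
$$
M\otimes\chi_{-1}\to\sigma^*(\T_\lambda M)\otimes\chi_{\lambda-1}\to
\sigma^*(\T_{\lambda-1}M)\otimes\chi_\lambda\to0 .
$$
Apply the right exact functor $\Fin$. The first term becomes zero by
Proposition~\ref{zero}. The other two become the two sides of (ii).
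\end{proof}

\subsection{Proof of the theorem}

\begin{statement}{Theorem}\label{main}
{\rm(Feigin--Loktev.)} Let $\pi_1,\dots,\pi_n$ be finite--dimensional
irreducible $sl_2$--modules with highest weights
$\lambda_1\le\dots\le\lambda_n$. For any pairwise distinct $z_1,\dots,z_n$ there
is an isomorphism of graded cyclic $\slc$--modules
$$
(\pi_1*\dots*\pi_n)(z_1,\dots,z_n)\cong\T_{\lambda_n}\cdots\T_{\lambda_1}(1).
$$
In particular, all choices of the points give isomorphic fusion products.
\end{statement}

\begin{proof}
We first bound the dimension of the right hand side. It is convenient to allow
the weight $-1$.

\begin{Statement}{Lemma}
The inequality $(*)$ holds for all integers
$-1\le\lambda_1\le\dots\le\lambda_n$.
\end{Statement}

\begin{proof}
We use induction on $\sum(\lambda_i+1)$. For $n=0$ both sides equal $1$. For
$\lambda_1=-1$ both sides vanish, since $\T_{-1}(1)=0$ by
Proposition~\ref{zero}. In the remaining case put
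$$
\lambda=\lambda_n,\qquad M=\T_{\lambda_{n-1}}\cdots\T_{\lambda_1}(1),\qquad
p=\prod_{i<n}(\lambda_i+1).
$$
By induction $\dim M\le p$. Let $j$ be the least index with
$\lambda_j=\lambda$. Applying Proposition~\ref{key}\,(ii) $n-j$ times, we get
$$
\T_{\lambda-1}M\cong
\T_\lambda^{\,n-j}\,\T_{\lambda-1}\,\T_{\lambda_{j-1}}\cdots\T_{\lambda_1}(1).
$$
The weights on the right are again in order, so
$\dim\T_{\lambda-1}M\le\lambda p$ by induction. Now
Proposition~\ref{key}\,(i) gives $\dim\T_\lambda M\le(\lambda+1)p$.
\end{proof}

Next let $n\ge1$, and let $\Pi$, $v$, $V$ be as in Section~\ref{filt}. Denote by
$\Pi'$, $v'$, $V'$ the same objects for the first $n-1$ factors.

\begin{Statement}{Lemma}
There is a surjection of $\slc$--modules $\T_{\lambda_n}V'\to V$.
\end{Statement}

\begin{proof}
After a translation we may assume that $z_n=0$. Define $A:\Pi'\to\Pi$ by
$$
A\Bigl(\bigotimes_{j<n}f^{k_j}v_j\Bigr)=
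\Bigl(\bigotimes_{j<n}z_j^{k_j}f^{k_j}v_j\Bigr)\otimes v_n .
$$
On the $j$--th factor the operator $a:f^kv_j\mapsto z_j^kf^kv_j$ satisfies
$z_jfa=af$, $ea=z_jae$ and $ha=ah$. On the vector $v_n\in\pi_n(0)$ the algebra
$\gu$ acts by $\chi_{\lambda_n}$. Therefore
\begin{equation}\label{inter}
xA=A\bigl(\theta(x)+\chi_{\lambda_n}(x)\bigr),\qquad x\in\gu .
\end{equation}
In particular $A(f_{i_1}\cdots f_{i_r}v')=f_{i_1+1}\cdots f_{i_r+1}v$. By
\eqref{mon} we have $A(F^d\Pi'_r)\subset F^{r+d}\Pi_r$ for all $r$ and $d$, so
$A$ induces maps $\bar A:V'_{r,d}\to V_{r,r+d}$.

Let $x$ be one of the basis vectors of $\gu$. If $\theta(x)$ has bidegree
$(b,c)$, then $x$ has bidegree $(b,b+c)$. So both sides of \eqref{inter} send
$F^d\Pi'_r$ to $F^{r+d+b+c}\Pi_{r+b}$. Passing to the graded quotients, we see
that \eqref{inter} holds for $\bar A$ as well. This means that $\bar A$ is a
$\gu$--map $\theta^*V'\otimes\chi_{\lambda_n}\to V$. By \eqref{adj} it gives an
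$\slc$--map $\T_{\lambda_n}V'\to V$. The image contains the cyclic vector,
because $Av'=v$.
\end{proof}

By induction on $n$ we have
$V'\cong\T_{\lambda_{n-1}}\cdots\T_{\lambda_1}(1)$. So the second lemma maps
$\T_{\lambda_n}\cdots\T_{\lambda_1}(1)$ onto $V$. Since
$\dim V=\prod(\lambda_i+1)$, the first lemma shows that this map is an
isomorphism.
\end{proof}

\begin{Statement}{Remark}
The theorem remains true if we assume only that $\lambda_i\le\lambda_j+1$ for
all $i<j$. Indeed, two neighbours which are out of order then differ by one.
Exchanging them preserves the assumption, so Proposition~\ref{key}\,{\rm(ii)}
sorts the sequence, while the fusion product is symmetric in the pairs
$(\pi_i,z_i)$. Some assumption is needed. For example, the module induced from
$\theta^*\T_2(1)$ is the sum of the $sl_2$ Verma modules with highest weights
$2,0,-2$. By Proposition~\ref{coker} the dimension of $\T_0\T_2(1)$ is $4$
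rather than $3$.
\end{Statement}

\section{Application to characters}

The sequence used in the proof also explains the recurrence for characters found
in \cite{FL}. Put
$$
\ch(\lambda_1,\dots,\lambda_n;z,q)=\sum_{r,d}\dim V_{r,d}\cdot z^rq^d .
$$

\begin{statement}{Proposition}
Suppose that $0\le\lambda_1\le\dots\le\lambda_n$ and $\lambda_n\ge1$. Then
$$
\ch(\lambda_1,\dots,\lambda_n;z,q)=\ch(\lambda_1,\dots,\lambda_{n-1};qz,q)
+z\ch(\lambda_1,\dots,\lambda_{n-1},\lambda_n-1;z,q).
$$
\end{statement}

\begin{proof}
Take $S=\theta^*V'\otimes\chi_{\lambda_n}$ in Proposition~\ref{seq}. By
Theorem~\ref{main} and the remark after it, the three terms are, up to the
twists, the three fusion products in the formula. Their dimensions are $p$,
$(\lambda_n+1)p$ and $\lambda_np$, where $p=\dim V'$. Hence the first map is
injective. It sends bidegree $(r,d)$ to $(r,r+d)$. The second map is
$f_0^{(k)}s\mapsto f_0^{(k-1)}s$, and it lowers the bidegree by $(1,0)$.
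\end{proof}

\end{document}
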